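\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of the Tanaka formula for the derivative of
self-intersection local time of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung and Markowsky showed that the derivative of self-intersection local time
(DSLT) of fractional Brownian motion (fBm) exists in $L^2$ when $H<2/3$, found
its Wiener chaos expansion, and proved a Tanaka formula for it. We give a short
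proof of all three results. One Gaussian integral reduces existence, at every
level $y$, to a second-moment bound. That bound has previously been obtained
by treating separately each relative position of two time intervals and each
side of $H=1/2$. Here it follows from Young's convolution inequality and the
moving average representation of fBm. The Tanaka formula then comes from the
chain rule, applied to an $S$-transform.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a real Brownian motion $B$ with local time $L_t^x$. Rogers and Walsh
\cite{RW91} investigated the time $\int_0^t1_{[0,\infty)}(B_t-B_r)\,dr$ that the
path has spent below its current position. Rosen \cite{Ros05} observed that a
formal use of It\^o's formula on this functional produces
\[
-\int_0^t\int_0^s\delta'(B_s-B_r-y)\,dr\,ds
\]
at $y=0$, and he constructed this process, the \emph{derivative of
self-intersection local time} (DSLT). The resulting Tanaka formula was made
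rigorous by Markowsky \cite{Mar06}.

Now let $B^H$ be a fractional Brownian motion (fBm) with Hurst parameter
$H\in(0,1)$, so that $B^H$ is centered and Gaussian, $B^H_0=0$, and
$\E(B^H_s-B^H_r)^2=|s-r|^{2H}$. From here on, $L^x_t$ is the jointly continuous
local time of $B^H$ \cite{Ber73,GH80}. A DSLT for fBm first appeared in
\cite{YYL08}. Jung and Markowsky \cite{JM14} showed that the Tanaka formula
calls for the kernel $(s-r)^{2H-1}$. Accordingly, with
$f_\eps(x)=(2\pi\eps)^{-1/2}e^{-x^2/(2\eps)}$ and $\DD_t=\{0<r<s<t\}$, put
\begin{equation}\label{def}
\alpha'_{t,\eps}(y):=-\int_{\DD_t}f'_\eps(B^H_s-B^H_r-y)\,(s-r)^{2H-1}\,dr\,ds .
\end{equation}

As in \cite{JM14}, we work on the white noise space, where
$B^H_s-B^H_r=\langle\omega,\rho^H_{r,s}\rangle$ with
\begin{equation}\label{rho}
\rho^H_{r,s}(x)=\frac{\sqrt{\sin(\pi H)\Gamma(2H+1)}}
{2\Gamma(H+\frac12)\sin(\frac\pi2(H+\frac12))}
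\left(\frac{s-x}{|s-x|^{3/2-H}}-\frac{r-x}{|r-x|^{3/2-H}}\right).
\end{equation}
We write $I_n$ for the multiple Wiener--It\^o integral with respect to the
white noise $\omega$. Integrals against $dB^H$ are Wick--It\^o--Skorohod (WIS)
integrals. Appendix \ref{app:wn} recalls these notions. We shall prove the two
main theorems of \cite{JM14}.

\begin{theorem}\label{thm:exist}
Let $0<H<2/3$, $t>0$ and $y\in\R$. As $\eps\to0$, $\alpha'_{t,\eps}(y)$
converges in $L^2(\PP)$. The limit is
$\alpha'_t(y)=\sum_{n\ge0}I_n(g_n)$, where
\begin{equation}\label{gn}
g_n(v_1,\dots,v_n)=-\frac1{n!}\int_{\DD_t}f^{(n+1)}_{(s-r)^{2H}}(-y)
\prod_{j=1}^n\rho^H_{r,s}(v_j)\,(s-r)^{2H-1}\,dr\,ds ,
\end{equation}
and this integral converges absolutely for almost every $(v_1,\dots,v_n)$.
For $y=0$ the kernels of even order vanish, and
\begin{equation}\label{g0}
g_{2m-1}(v_1,\dots,v_{2m-1})=\frac{(-1)^{m-1}}{(m-1)!\,2^{m-1}\sqrt{2\pi}}
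\int_{\DD_t}\frac{\prod_{j=1}^{2m-1}\rho^H_{r,s}(v_j)}{(s-r)^{H(2m-1)+1}}\,dr\,ds .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:tanaka}
Let $0<H<2/3$, $t>0$ and $y\in\R$. The WIS integral below exists and belongs
to $L^2(\PP)$, and
\begin{equation}\label{tanaka}
H\alpha'_t(y)+\frac12\sgn(y)\,t=\int_0^tL_s^{B^H_s-y}\,dB^H_s
-\frac12\int_0^t\sgn(B^H_t-B^H_r-y)\,dr .
\end{equation}
\end{theorem}

Three constants differ from those printed in the arXiv version of \cite{JM14}.
First, the definition there has an extra factor $H$. We leave it out of
\eqref{def}, since \eqref{tanaka} already contains it; with this choice
$H=1/2$ gives Rosen's process. Second, the kernels printed there are the
negatives of \eqref{g0}, which corresponds to dropping the minus sign in
\eqref{def}. Third, the denominator of \eqref{rho} is printed there with a
cosine, which would vanish at $H=1/2$.

The proof in \cite{JM14} bounds the norm of each chaos and sums the resulting
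series, with a further argument for $y\ne0$. This leads to a fourfold integral
over pairs of time intervals. Following Hu \cite{Hu01}, that integral is split
according to whether the intervals overlap, are nested or are disjoint. Each
piece needs its own lower bound on a determinant and its own upper bound on a
covariance, and two of the pieces are split again at $H=1/2$. The same three
configurations underlie later work on the DSLT without the kernel
\cite{JN17,DM20,YY23}, and we know of no earlier proof that avoids them. The
Tanaka formula is obtained in \cite{JM14} from a fractional It\^o formula and a
Fubini theorem for WIS integrals.

Our argument needs none of these steps. We start from the usual Fourier
representation of $f'_\eps$, but subtract the mean, as in Varadhan's
renormalization \cite{Var69}. The integrand of the variance can then be
integrated exactly \emph{in absolute value}, and dominated convergence handles
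all $y$ at once. We arrive at the fourfold integral of \cite{JM14}, and bound
it by observing that the correlation of two increments need only be small
\emph{on average}. This is a consequence of Young's inequality. The other
ingredient is the elementary, one-sided form of Berman's local nondeterminism
\cite{Ber73}. For the Tanaka formula we borrow Bender's method
\cite{Ben03a,Ben03b} of proving It\^o formulas through the $S$-transform and
the heat equation.

Section \ref{sec:exist} proves convergence, Section \ref{sec:chaos} identifies
the chaos expansion, and Section \ref{sec:tanaka} proves Theorem
\ref{thm:tanaka}. Appendix \ref{app:wn} lists the standard white noise facts
that we quote, and Appendix \ref{app:bounds} proves the second-moment bound.

\section{Existence of $\alpha'_t(y)$}\label{sec:exist}

Throughout, $K$ is a positive constant whose value may vary. It may depend on
$H$ and $t$, but not on $\eps$. For $(r,s),(r',s')\in\DD_t$ write
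\[
u=s-r,\qquad X=B^H_s-B^H_r,\qquad Z=u^{-H}X,
\]
define $u',X',Z'$ in the same way, and let $\ga=\E[ZZ']$. Integrals over
$\DD_t^2$ are taken with respect to $dr\,ds\,dr'\,ds'$. The following bound is
proved in Appendix \ref{app:bounds}.

\begin{lemma}\label{lem:J}
If $H<2/3$, then $|\ga|<1$ almost everywhere on $\DD_t^2$, and
\[
J:=\int_{\DD_t^2}\frac{|\ga|}{(1-\ga^2)^{3/2}}\,\frac1{uu'}<\infty .
\]
\end{lemma}

\begin{proof}[Proof of convergence in Theorem \ref{thm:exist}]
Since $f_\eps*f_w=f_{\eps+w}$,
\begin{equation}\label{mean}
\E\,\alpha'_{t,\eps}(y)=-\int_{\DD_t}f'_{\eps+u^{2H}}(-y)\,u^{2H-1}\,dr\,ds .
\end{equation}
For fixed $y$ the function $w\mapsto f'_w(-y)$ is bounded on $(0,\infty)$; it
is identically zero when $y=0$. Hence the means converge, to the constant
$g_0$. It remains to show that
$\Var(\alpha'_{t,\eps}(y)-\alpha'_{t,\eta}(y))\to0$ as $\eps,\eta\to0$.

Let $\chi_\eps(p)=e^{-ipy-\eps p^2/2}$. Fourier inversion and the substitution
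$p\mapsto p/u^H$ give
\[
f'_\eps(X-y)\,u^{2H-1}=\frac{i}{2\pi u}\int_\R p\,\chi_\eps(p/u^H)\,e^{ipZ}\,dp .
\]
The absolute value of the integrand, divided by $u$, has $dp$-integral
$2u^{2H-1}/\eps$. This is integrable on $\DD_t$, so Fubini's theorem applies
below. We have
\[
\E\,e^{ipZ-iqZ'}-\E\,e^{ipZ}\,\E\,e^{-iqZ'}=(e^{\ga pq}-1)\,e^{-(p^2+q^2)/2}.
\]
Therefore, with $\chi=\chi_\eps-\chi_\eta$ and
$\Psi_\ga(p,q)=pq\,(e^{\ga pq}-1)\,e^{-(p^2+q^2)/2}$,
\begin{equation}\label{var}
\Var\big(\alpha'_{t,\eps}(y)-\alpha'_{t,\eta}(y)\big)
=\frac1{4\pi^2}\int_{\DD_t^2}\frac1{uu'}\int_{\R^2}
\chi\Big(\frac p{u^H}\Big)\overline{\chi\Big(\frac q{u'^H}\Big)}\,
\Psi_\ga(p,q)\,dp\,dq .
\end{equation}
Because $e^x-1$ has the sign of $x$, the function $\Psi_\ga$ has the sign of
$\ga$ on the whole plane. So for $|\ga|<1$,
\begin{align}
\int_{\R^2}|\Psi_\ga|\,dp\,dq
&=\left|\int_{\R^2}pq\,e^{\ga pq-(p^2+q^2)/2}\,dp\,dq\right|\nonumber\\
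&=\left|\frac{d}{d\ga}\frac{2\pi}{\sqrt{1-\ga^2}}\right|
=\frac{2\pi|\ga|}{(1-\ga^2)^{3/2}} .\label{exact}
\end{align}
By Lemma \ref{lem:J}, $|\Psi_\ga|/(uu')$ is integrable on $\DD_t^2\times\R^2$.
Since $|\chi|\le1$ and $\chi\to0$ pointwise, \eqref{var} tends to $0$ by
dominated convergence.
\end{proof}

\noindent{\bf Remark:} The same computation shows that $2/3$ is the critical
value. If $H\ge2/3$ then $\ga\ge0$. Taking $y=0$ and $\chi=\chi_\eps$ in
\eqref{var}, monotone convergence gives
$\Var\alpha'_{t,\eps}(0)\uparrow J/(2\pi)$. Let
$\Delta=\max(|r-r'|,|s-s'|)$. Then
$1-\ga^2\le u^{-2H}\E(X-X')^2\le4(\Delta/u)^{2H}$, and $\Delta^{-3H}$ is not
integrable in $(r',s')$ near $(r,s)$. Thus $J=\infty$. For limit theorems in
the range $H>2/3$, for the DSLT without the kernel, see \cite{JN17}.

\section{The Wiener chaos expansion}\label{sec:chaos}

Convergence is already known, so we only have to identify each kernel. No
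series has to be summed. We shall use the identity
\begin{equation}\label{norm}
\|\rho^H_{r,s}\|_{L^{4/3}(\R)}=Ku^{H+1/4},\qquad 0<H<3/4 .
\end{equation}
To see it, note from \eqref{rho} that
$\rho^H_{r,s}(x)=u^{H-1/2}\rho^H_{0,1}((x-r)/u)$. The function $\rho^H_{0,1}$
is locally square integrable and is $O(|x|^{H-3/2})$ at infinity, so it lies
in $L^{4/3}(\R)$ when $H<3/4$.

\begin{proof}[Proof of the expansion in Theorem \ref{thm:exist}]
The constant term was found in \eqref{mean}, so fix $n\ge1$. By
\eqref{hermite} and $\E f_\eps^{(n+1)}(X-y)=f^{(n+1)}_{\eps+u^{2H}}(-y)$, the
$n$th kernel of $\alpha'_{t,\eps}(y)$ is
\[
g_{n,\eps}=-\frac1{n!}\int_{\DD_t}f^{(n+1)}_{\eps+u^{2H}}(-y)\,
(\rho^H_{r,s})^{\otimes n}\,u^{2H-1}\,dr\,ds .
\]
Scaling gives $|f_w^{(n+1)}|\le K_nw^{-(n+2)/2}$. By \eqref{norm}, for every
$\eps\ge0$ the integrand has $L^{4/3}(\R^n)$-norm at most
\[
K_n\,u^{-H(n+2)}\,u^{n(H+1/4)}\,u^{2H-1}=K_n\,u^{n/4-1},
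\]
which is integrable on $\DD_t$. Hence \eqref{gn} converges absolutely almost
everywhere by Minkowski's inequality, and $g_{n,\eps}\to g_n$ in
$L^{4/3}(\R^n)$ by dominated convergence. On the other hand, Section
\ref{sec:exist} shows that $g_{n,\eps}$ converges in $L^2(\R^n)$ to the $n$th
kernel of $\alpha'_t(y)$. The two limits agree almost everywhere.

Finally, the odd derivatives of $f_w$ vanish at $0$, while
\[
f^{(2m)}_w(0)=\frac{(-1)^m(2m)!}{2^m\,m!\,\sqrt{2\pi}}\,w^{-m-1/2}.
\]
Substituting these values in \eqref{gn} gives \eqref{g0}.
\end{proof}

\section{The Tanaka formula}\label{sec:tanaka}

Fix $y$, and set
\[
\ell_{s,\eps}=\int_0^sf_\eps(B^H_s-B^H_r-y)\,dr,\qquad \ell_s=L_s^{B^H_s-y}.
\]
We first check that the stochastic integral in \eqref{tanaka} is defined. The
$S$-transform and the operator $M_H$ are recalled in Appendix \ref{app:wn}.

\begin{lemma}\label{lem:wis}
For every $H\in(0,1)$ the WIS integral $\int_0^t\ell_s\,dB^H_s$ exists in
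$(\Sch)^*$, and for $h\in\Sch(\R)$,
\[
S\Big[\int_0^t\ell_s\,dB^H_s\Big](h)
=\lim_{\eps\to0}\int_0^tS\ell_{s,\eps}(h)\,M_Hh(s)\,ds .
\]
\end{lemma}

\begin{proof}
The occupation formula gives $\ell_{s,\eps}=\int_\R f_\eps(B^H_s-y-x)L^x_s\,dx$.
As $x\mapsto L^x_s$ is continuous with compact support,
$\ell_{s,\eps}\to\ell_s$ almost surely. Next take $s'=s$. The expectation
$\E[f_\eps(X-y)f_\eps(X'-y)]$ is at most the maximum of the density of
$(X,X')$. By Lemma \ref{lem:lnd}, that maximum is
\[
\frac{(uu')^{-H}}{2\pi\sqrt{1-\ga^2}}\le K\min(u,u')^{-H}|u-u'|^{-H}.
\]
The right side is integrable over $(u,u')\in[0,t]^2$, so
$\E\,\ell_{s,\eps}^2\le K$ for all $s\le t$ and $\eps>0$. It follows that
$\E\,\ell_s^2\le K$ and that $\ell_{s,\eps}\to\ell_s$ weakly in $L^2(\PP)$. In
particular $S\ell_{s,\eps}(h)\to S\ell_s(h)$ boundedly in $s$, and the limit is
measurable in $s$. The lemma now follows from \eqref{Sint} and bounded
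convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tanaka}]
Let $F_w(x)=\int_0^xf_w(z)\,dz$. Then $F_\eps*f_w=F_{\eps+w}$,
$\partial_xF_w=f_w$ and $\partial_wF_w=\frac12f'_w$. Fix $h\in\Sch(\R)$. By
\eqref{shift}, for $\phi=F$, $f$ or $f'$,
\[
S[\phi_\eps(X-y)](h)=\phi_{\eps+(s-r)^{2H}}\Big(\int_r^sM_Hh(x)\,dx-y\Big).
\]
The chain rule therefore gives, for $s>r$,
\begin{align*}
\frac{\partial}{\partial s}S[F_\eps(X-y)](h)
&=S[f_\eps(X-y)](h)\,M_Hh(s)\\
&\quad+H(s-r)^{2H-1}S[f'_\eps(X-y)](h).
\end{align*}
Both terms on the right are integrable on $\DD_t$. Integrating over $\DD_t$, we
obtain
\begin{align*}
&S\Big[\int_0^tF_\eps(B^H_t-B^H_r-y)\,dr\Big](h)-tF_\eps(-y)\\
&\qquad=\int_0^tS\ell_{s,\eps}(h)\,M_Hh(s)\,ds-H\,S[\alpha'_{t,\eps}(y)](h).
\end{align*}
Let $\eps\to0$. On the left, $F_\eps\to\frac12\sgn$ boundedly. On the right we
use Lemma \ref{lem:wis} and Theorem \ref{thm:exist}. We find that the two sides
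of \eqref{tanaka} have the same $S$-transform, so they are equal in
$(\Sch)^*$. Every term of \eqref{tanaka} other than the WIS integral lies in
$L^2(\PP)$, and hence so does the WIS integral.
\end{proof}

\noindent{\bf Remark:} Section 4 of \cite{JM14} leaves open whether
$\int_0^tL_s^{B^H_s-y}\,dB^H_s$ is a Hida distribution when $H>2/3$. Lemma
\ref{lem:wis} shows that it is.

\appendix

\section{White noise and the WIS integral}\label{app:wn}

Everything in this appendix is standard; see \cite{HKPS93,EH03,Nua06}. Let
$\PP$ be the Gaussian measure on $\Sch'(\R)$ under which
$\langle\omega,h\rangle$ is $N(0,\|h\|_2^2)$, with the pairing extended to
$h\in L^2(\R)$ by isometry. Let $M_H$ be the Fourier multiplier
$c_H|\xi|^{1/2-H}$, where $c_H^2=\sin(\pi H)\Gamma(2H+1)$, and put
$\rho^H_{r,s}=M_H1_{[r,s]}$. Then $B^H_s$ is the continuous version of
$\langle\omega,\rho^H_{0,s}\rangle$. Formula \eqref{rho} is the case
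$a=H+\frac12$ of the fact that $\sgn(x)|x|^{a-1}$ has Fourier transform
$2\Gamma(a)\sin(\pi a/2)\,|\xi|^{1-a}/(i\xi)$ for $0<a<2$. For $h\in\Sch(\R)$
the function $M_Hh$ is continuous, and
$\|M_Hh\|_\infty\le K\int|\xi|^{1/2-H}|\hat h(\xi)|\,d\xi$.

The multiple integrals satisfy $\E I_n(g)^2=n!\|g\|_2^2$ for symmetric $g$.
For $\phi\in\Sch(\R)$, the Hermite expansion of $\phi(X)$ reads
\begin{equation}\label{hermite}
\phi(X)=\sum_{n\ge0}\frac1{n!}\,\E[\phi^{(n)}(X)]\,
I_n\big((\rho^H_{r,s})^{\otimes n}\big).
\end{equation}

An element $\Phi$ of the Hida distribution space $(\Sch)^*\supset L^2(\PP)$ is
determined by its $S$-transform $S\Phi(h)$, $h\in\Sch(\R)$. For
$Y\in L^2(\PP)$,
\[
SY(h)=\E\big[Y\,e^{\langle\omega,h\rangle-\|h\|_2^2/2}\big].
\]
The exponential weight leaves the variance of $X$ unchanged and shifts its
mean by $\langle\rho^H_{r,s},h\rangle=\int_r^sM_Hh(x)\,dx$. Thus, for bounded
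measurable $\phi$,
\begin{equation}\label{shift}
S[\phi(X)](h)=(\phi*f_{u^{2H}})\Big(\int_r^sM_Hh(x)\,dx\Big).
\end{equation}
The Wick product satisfies $S(\Phi_1\diamond\Phi_2)=S\Phi_1\cdot S\Phi_2$, and
fractional white noise $W^H(s)\in(\Sch)^*$ has $S$-transform $M_Hh(s)$. The WIS
integral $\int_0^tY_s\,dB^H_s$ is by definition the $(\Sch)^*$-valued integral
$\int_0^tY_s\diamond W^H(s)\,ds$.

We quote one criterion, \cite[Theorem 17]{KLPSW96}. Let
$\Phi_s\in(\Sch)^*$ for $0\le s\le t$, with $s\mapsto S\Phi_s(h)$ measurable for
each $h$. Suppose that
\[
|S\Phi_s(zh)|\le Ke^{K|z|^2|h|_*^2}\qquad(z\in\mathbb C,\ h\in\Sch(\R))
\]
for some continuous norm $|\cdot|_*$ on $\Sch(\R)$. Then $\int_0^t\Phi_s\,ds$
exists in $(\Sch)^*$, and $S$ commutes with the integral.

Suppose now that $\E Y_s^2\le K$ and that $s\mapsto SY_s(h)$ is measurable.
By the Cauchy--Schwarz inequality, $|SY_s(zh)|\le Ke^{|z|^2\|h\|_2^2/2}$. The
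criterion thus applies to $Y_s\diamond W^H(s)$ with
$|h|_*=\|h\|_2+\|M_Hh\|_\infty$. So the WIS integral of $Y$ exists, and
\begin{equation}\label{Sint}
S\Big[\int_0^tY_s\,dB^H_s\Big](h)=\int_0^tSY_s(h)\,M_Hh(s)\,ds .
\end{equation}

\section{Two bounds on the correlation of fBm increments}\label{app:bounds}

We keep the notation of Section \ref{sec:exist}, and put
\[
U=\max(u,u'),\qquad \Delta=\max(|r-r'|,|s-s'|).
\]
The first bound says that $|\ga|$ is close to $1$ only when the two intervals
nearly coincide. It is a standard consequence of the moving average
representation.

\begin{lemma}\label{lem:lnd}
For every $H\in(0,1)$ we have $1-\ga^2\ge K\min(1,\Delta/U)^{2H}$.
\end{lemma}

\begin{proof}
The claim concerns only the law of $B^H$. It is unchanged if we exchange the
two intervals or reverse time, since $(B^H_t-B^H_{t-v})_{0\le v\le t}$ is again
an fBm. We may therefore assume that $\Delta=s-s'$, and use the representation
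of Mandelbrot and Van Ness \cite{MVN68},
\[
B^H_v=\kappa_H\int_\R\big((v-x)_+^{H-1/2}-(-x)_+^{H-1/2}\big)\,dW_x ,
\]
where $W$ is a two-sided Brownian motion and $\kappa_H>0$. Let
$a=\min(\Delta,u)$, so that $r,r',s'\le s-a$. On $(s-a,s)$ the kernel of $Z'$
vanishes and that of $Z$ equals $\kappa_Hu^{-H}(s-x)^{H-1/2}$. Hence
\[
1-\ga^2=\E(Z-\ga Z')^2\ge\frac{\kappa_H^2}{u^{2H}}\int_{s-a}^s(s-x)^{2H-1}\,dx
=K\Big(\frac au\Big)^{2H},
\]
and $a/u\ge\min(1,\Delta/U)$.
\end{proof}

The second bound says that $\ga$ is small on average. Its threshold $3/4$ is
the familiar one for square summability of the correlations of fractional
Gaussian noise.

\begin{lemma}\label{lem:avg}
If $H<3/4$, then $\displaystyle\int_{\DD_t^2}\frac{|\ga|}{uu'}<\infty$.
\end{lemma}

\begin{proof}
Use $(r,u,r',u')$ as coordinates. For fixed $r,u,u'$,
\[
\ga=(uu')^{-H}\int_\R\rho^H_{r,r+u}(x)\,\rho^H_{0,u'}(x-r')\,dx
\]
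is a convolution in the variable $r'$. Young's inequality
$\|\phi*\psi\|_2\le\|\phi\|_{4/3}\|\psi\|_{4/3}$ and \eqref{norm} give
$\|\ga\|_{L^2(dr')}\le K(uu')^{1/4}$. By the Cauchy--Schwarz inequality,
$\int_0^t|\ga|\,dr'\le K(uu')^{1/4}$. It remains to note that $(uu')^{-3/4}$ is
integrable over $(r,u,u')\in[0,t]^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:J}]
By Lemma \ref{lem:lnd}, $|\ga|<1$ whenever $\Delta>0$. On
$\{\Delta\ge U/4\}$ the same lemma bounds the integrand of $J$ by
$K|\ga|/(uu')$, which is integrable by Lemma \ref{lem:avg}.

On $\{\Delta<U/4\}$ we have $|u-u'|\le2\Delta<U/2$. So $u$ and $u'$ both lie in
$(U/2,U]$, and $\Delta<u$. Lemma \ref{lem:lnd} now bounds the integrand by
$Ku^{3H-2}\Delta^{-3H}$. For fixed $(r,s)$, the set $\{\Delta\le x\}$ in the
$(r',s')$-plane is a square of area $4x^2$. Since $3H<2$,
\[
u^{3H-2}\int_{\{\Delta<u\}}\Delta^{-3H}\,dr'\,ds'
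=u^{3H-2}\int_0^u8x^{1-3H}\,dx=\frac8{2-3H}.
\]
Integrating this constant over $(r,s)\in\DD_t$ completes the proof.
\end{proof}

\end{document}
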